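\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\epsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\one}{{\bf 1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\title{Improbability and Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine, up to logarithmic factors, how fast a monogamous sexual population can evolve an arbitrary Boolean trait of $n$ unlinked genes. If a random genotype has the trait with probability $e^{-D}$, then about $\sqrt D/\eps$ generations of selection of strength $\eps$ are necessary, and they are sufficient when fitness may depend on the current gene pool. The way the genes interact plays no role. Without sex the time is at least nearly linear in $D$. We also prove speed limits for Wright--Fisher populations and for a breeder who controls every mating.
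\end{abstract}

\section{Introduction}

The first thing computer science asks about an algorithm is its running time, and the same can be asked about evolution \cite{Val}. Selection makes common what chance alone would almost never produce. How many generations must this take? Does the answer depend on how the genes interact, or only on how unlikely the outcome is? How much time is saved by sex? Livnat, Papadimitriou, Rubinstein, Valiant and Wan \cite{LPRVW} proposed studying complex traits as Boolean functions $f$ of $n$ genes. In a model that replaces each generation by a product distribution, they proved that a small advantage for satisfying $f$ fixes the trait in time polynomial in $n$, in the inverse advantage, and in the inverse of the initial probability of satisfaction.

That bound is polynomial only for traits that are not very rare to begin with, and such traits can also be fixed without sex. Here we take up rare traits. Define the {\em improbability} of $f$ as
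\[ D=\ln\frac{1}{\Pr[f(x)=1]},\qquad x\text{ uniform in }\{0,1\}^n. \]
Unless about $e^D$ individuals are born, a reward for $f$ alone is never collected, so selection has to guide the population through intermediate states. We ask for the least number of generations in which {\em any} such guidance can succeed, under exact Mendelian inheritance in a finite population.

\paragraph{Motivating example: two traits of equal improbability.} Suppose first that $f$ requires allele $1$ at $k$ given genes, so that $D=k\ln2$. Without sex, each halving of the population buys at most one bit, and about $k$ generations are needed; this is the cost of selection of Haldane \cite{Hal} and Kimura \cite{Kim}. With sex, the number of correct alleles has standard deviation of order $\sqrt k$, and recombination restores this spread after each round of selection. One therefore expects $\sqrt k$ generations to be enough. This square root is well known for additive fitness, from the work of M\"uhlenbein and Schlierkamp-Voosen \cite{MS}, Baum, Boneh and Garrett \cite{BBG} and MacKay \cite{Mac}; see also \cite{Wat}. Its scope is disputed. Worden \cite{W95,W22} argues for a limit of a few bits per generation even with sex, and attributes MacKay's faster rate to additivity, which fails when the parts of an adaptation must fit together.

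Now let $f$ be the conjunction of $k$ independent parity checks, each involving about half of the $n$ genes. The improbability is again $k\ln 2$, but initially no allele is better than its alternative. One can aim at a particular solution, which takes about $\sqrt n$ generations. When $k$ is much smaller than $n$, it is not apparent how to do better. We shall see that $\sqrt k$ is the right answer here too.

\subsection*{A square-root law}

A {\em selection regime} assigns fitness values to newborns, in a way that may depend on the whole history of the population. It has {\em strength} $\eps$ if the variance of relative fitness is at most $\eps^2$ on average. In a {\em monogamous} population, couples are formed without regard to genotype and each leaves two surviving offspring. Section \ref{sec:model} gives the details. Let $N$ be the population size, and let $\rho_T$ be the expected fraction of generation $T$ that satisfies $f$. Our first result is a speed limit for every $f$ with $D>0$.

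\begin{thm}\label{thm:limit}
(a) In a monogamous population of any size, under any regime of strength $\eps$,
\[ \rho_T\le \frac{2\eps^2T^2+\ln2}{D}. \]
(b) In a Wright--Fisher population, under any regime with fitness values in $[1,1+\eps]$, where $\eps\le1/5$,
\[ \rho_T\le\frac{2N^{4\eps}\eps T+1}{\sqrt D}. \]
\end{thm}

The factor $N^{4\eps}$ is bounded under weak selection, $\eps=O(1/\log N)$. The closest general bound we know is due to Hled\'{\i}k, Barton and Tka\v{c}ik \cite{HBT}, who show that information accumulates at a rate of at most the population size times the cost of selection. In our notation this gives $D=O(\eps^2NT)$, which weakens as the population grows. Theorem \ref{thm:limit} replaces $N$ by $T$.

Our main result is that every trait attains the limit. Below, $\tilde O$ hides powers of $\log(n/\eps)$.

\begin{thm}\label{thm:informal} {\bf (informal statement)}
For every Boolean function $f$ with $1\le D<\infty$ and every $\eps\le1$, there is a regime of strength $\eps$ under which a monogamous population of size $\tilde O(\sqrt D/\eps)$ consists entirely of satisfying assignments after $\tilde O(\sqrt D/\eps)$ generations, with probability as close to one as desired. Relative fitness never exceeds $\tilde O(D)$.
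\end{thm}

So the optimal time depends, up to logarithms, on $D$ alone. With the same bound on relative fitness, an asexual population needs a time nearly linear in $D$, whatever its size and mutation rate (Proposition \ref{prop:asex}). In this sense sex gives a quadratic speedup for every trait. Kanade \cite{Kan} obtained speedups in Valiant's model by designing the recombination operator; here recombination is Mendel's, and only selection is designed.

\paragraph{Note:} The regime of Theorem \ref{thm:informal} is frequency dependent. Essentially, the fitness of a newborn is the probability that $f$ is satisfied by a genotype assembled at random from the gene pool, once the newborn's genes have joined the pool. This is a form of the {\em mixability} of \cite{LPDF}. The theorem shows that no trait is intrinsically harder to evolve than its improbability dictates. It does not say that a given natural environment provides the right incentives.

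\medskip
Could a breeder do much better, by choosing every mating and culling at will? Bounds of this kind have been studied for a single target genotype \cite{Ser,Ult}. We prove one for all traits.

\begin{thm}\label{thm:breeder}
Start from $N\ge2$ independent uniform genotypes. In each later generation produce $N$ offspring by free recombination, choosing their parents from the previous generation in any way, with full knowledge of the past. The probability that $f$ is satisfied by some individual in the first $T$ generations is at most $\exp(-D/2+45\,T\sqrt{n\ln N})$.
\end{thm}

Thus MacKay's rate of roughly $\sqrt n$ bits per generation cannot be beaten on any landscape, apart from a factor $\sqrt{\log N}$. For exponentially rare traits, $D=\Theta(n)$, Theorem \ref{thm:informal} is optimal up to logarithms among all breeding programs of polynomial size.

\subsection*{Outline of the paper}
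Section \ref{sec:model} defines the model and recalls the asexual bound. Section \ref{sec:limit} proves Theorem \ref{thm:limit}(a). Section \ref{sec:main} states the main result precisely and explains its proof, and Section \ref{sec:disc} discusses limitations and open problems. The Appendix contains the full proof of the main result, followed by the proofs of Theorems \ref{thm:limit}(b) and \ref{thm:breeder}.

\section{Evolution background and our model}\label{sec:model}

Organisms are haploid, and a {\em genotype} is a vector $x\in\{0,1\}^n$. A trait is a satisfiable function $f:\{0,1\}^n\to\{0,1\}$. For any function $g$ on genotypes and any $p\in[0,1]^n$, let $\tilde g(p)$ be the mean of $g$ when the genes are independent and gene $i$ equals $1$ with probability $p_i$. The function $\tilde g$ is multilinear, and $\tf(\frac12,\dots,\frac12)=e^{-D}$. We write $U$ for the uniform distribution and $\KL$ for relative entropy.

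There are $T$ generations of $N\ge2$ individuals, born one at a time. We first describe the {\em neutral} process. The members of generation $1$, the {\em founders}, are independent and uniform. Every later individual has two parents in the preceding generation, and takes each gene from one or the other according to an independent fair coin. This is {\em free recombination}. The list of everyone's parents is the {\em pedigree}. We consider two mating systems.
\begin{itemize}
\item {\em Monogamous.} Each generation is split into $N/2$ couples, and each couple is assigned two births. The pedigree is chosen in advance, deterministically or at random.
\item {\em Wright--Fisher.} For each birth, the two parents are drawn independently and uniformly.
\end{itemize}

Before each birth, a {\em selection regime} chooses a fitness function $W\ge0$ on genotypes. The choice may depend on everything that has happened so far and on private coins. The birth is then drawn from its neutral law reweighted by the {\em relative fitness} $w=W/\E W$. In the Wright--Fisher case, the choice of parents is part of the outcome being reweighted. Both $\E W>0$ and $\Var(w)$ refer to the neutral law of this one birth, given the past. This is ordinary viability selection, and $\Var(w)$ is Crow's measure of its intensity \cite{Crow}. The regime has {\em strength} $\eps$ if
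\[ \frac1{NT}\sum_{\text{births}}\E[\Var(w)]\le\eps^2. \]
Fitness values in $[1,1+\eps]$ give strength $\eps/2$. The regime is {\em $M$-bounded} if $w\le M$ always. It can then be carried out with $M$ newborns per survivor on average, by keeping each with probability $w/M$.

We make no assumption of linkage equilibrium. We rely instead on an exact property: {\em in the neutral process with a fixed pedigree, the histories of the $n$ genes are independent}.

For comparison, in an {\em asexual} population a neutral birth copies a uniformly chosen parent and then applies a mutation kernel. The kernel may be any one that preserves $U$, prescribed in advance for each generation. The following is essentially the argument of \cite{Hal,Kim}.

\begin{prop}\label{prop:asex}
In an asexual population under an $M$-bounded regime, $\rho_T\le M^Te^{-D}$.
\end{prop}
\begin{proof}
By induction, every genotype has expected frequency at most $M^t2^{-n}$ in generation $t$. Indeed, copying and mutation preserve such a bound, and selection multiplies it by at most $M$.
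\end{proof}

\section{The speed limit}\label{sec:limit}

Selection can put information into the population at every birth. We show that only a small share of it can be present in a typical individual at the end.

Fix a pedigree, and let $P$ be the neutral law of all $NT$ genotypes. Let $c^t_{ju}$ be the probability under $P$ that a given gene of individual $j$ in generation $T$ descends from individual $u$ in generation $t\le T$. Put
\[ C^t_u=\sum_jc^t_{ju},\qquad R_j=\sum_{t=1}^T\sum_uc^t_{ju}C^t_u. \]
In a monogamous pedigree each matrix $c^t$ is doubly stochastic, so $R_j=T$. The next lemma is an entropy inequality of Brascamp--Lieb type, and its proof uses the duality described in \cite{CC}.

\begin{lem}\label{lem:info}
Let $Q$ be any law on the $NT$ genotypes, and let $Q_j$ be the law it gives to individual $j$ of generation $T$. Then
\[ \sum_{j=1}^N\frac{\KL(Q_j\|U)}{R_j}\le2\KL(Q\|P). \]
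\end{lem}
\begin{proof}
First let $n=1$, and code the alleles as $z=\pm1$. Under $P$, the value of individual $u$ in generation $t$ is the mean of its parents' values (zero for a founder) plus a term $\xi^t_u\in[-1,1]$ that has mean zero given all earlier births. Hence in generation $T$ we have $z_j=\sum_{t,u}c^t_{ju}\xi^t_u$. For any real $a_1,\dots,a_N$, Hoeffding's lemma and Cauchy--Schwarz give
\[ \ln\E_P\exp\Big(\sum_ja_jz_j\Big)\le\frac12\sum_{t,u}\Big(\sum_ja_jc^t_{ju}\Big)^2\le\frac12\sum_jR_ja_j^2. \]
Let $m_j=\E_Qz_j$. By the variational formula for relative entropy,
\[ \sum_ja_jm_j\le\KL(Q\|P)+\frac12\sum_jR_ja_j^2. \]
Taking $a_j=m_j/R_j$ yields $\sum_jm_j^2/R_j\le2\KL(Q\|P)$. Since $\KL(Q_j\|U)\le m_j^2$, the case $n=1$ follows.

For general $n$, apply this case to the conditional law of the history of gene $i$ given the histories of genes $1,\dots,i-1$. Take expectations and sum over $i$. Since $P$ is a product over genes, the right sides add up to $2\KL(Q\|P)$ by the chain rule. On the left, the terms for individual $j$ add up to at least $\KL(Q_j\|U)/R_j$. This is because the chain rule for $Q_j$ conditions only on the earlier genes of $j$, and further conditioning cannot decrease expected relative entropy.
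\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(a)]
Condition on the pedigree and on the regime's coins, and let $Q$ be the resulting law of the genotypes. Apply the chain rule over births. Since $w\ln w\le w^2-w$,
\begin{equation}\label{eq:cost}
\KL(Q\|P)\le\sum_{\text{births}}\E_Q[\Var(w)].
\end{equation}
Applying data processing to the map $f$,
\begin{equation}\label{eq:dp}
\KL(Q_j\|U)\ge D\cdot Q_j(f=1)-\ln2.
\end{equation}
Insert both bounds into Lemma \ref{lem:info} with $R_j=T$, and average over the conditioning. The result is $N(\rho_TD-\ln2)/T\le2\eps^2NT$.
\end{proof}

Part (b) needs a bound on $R_j$ for a pedigree that is itself shaped by selection. We give it in Appendix \ref{app:wf}.

\section{The main result}\label{sec:main}

Here is the precise form of Theorem \ref{thm:informal}.

\begin{thm}\label{thm:main}
Let $0<\eps\le1$ and $0<\delta\le1/10$, and let $N\ge2$ be a power of two. Put
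\[ K=\lceil2\ln(4nN/\delta)\rceil,\qquad\Lambda=2^{10}K\ln(eN),\qquad T=KN. \]
There is a monogamous pedigree, depending only on $n,N,\delta$, with the following property. For every satisfiable $f$ such that
\[ N\ge2\Lambda\sqrt{D+\ln(1/\delta)}\,/\eps, \]
there is an $(8\eps^2NT/\delta)$-bounded regime of strength $\eps$ under which, with probability at least $1-4\delta$, generation $T$ consists of $N$ copies of one satisfying assignment.
\end{thm}

Fix $\delta$, let $D\ge1$, and write $L=\ln(2n/\eps)$. The least admissible $N$ is $O(L^2\sqrt D/\eps)$. For this $N$ we have $T=O(L^3\sqrt D/\eps)$, and relative fitness is $O(L^5D)$. Together with Theorem \ref{thm:limit}(a), this shows that for $D\ge3$ the least $T$ at which a monogamous population can reach $\rho_T\ge1/2$ with strength $\eps$ satisfies
\[ \frac{\sqrt{D/8}}{\eps}\ \le\ T\ \le\ O\Big(\frac{L^3\sqrt D}{\eps}\Big). \]
The population size is also optimal, up to logarithms, for this running time, since \eqref{eq:cost} and \eqref{eq:dp} imply $\rho_TD-\ln2\le\eps^2NT$.

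We now describe the construction. At any moment during a generation, define the {\em gene pool} $p\in[0,1]^n$ as an average over the $N$ births of that generation. A birth that has taken place contributes its genotype. A birth still to come contributes the mean of its parents, or $(\frac12,\dots,\frac12)$ for a founder. By monogamy, the gene pool at the start of a generation equals the gene pool at the end of the previous one. A birth with parental mean $m$ and genotype $x$ changes $p$ to
\[ p'=p+(x-m)/N. \]
Under the neutral law $P$, the coordinates of $x-m$ are independent with mean zero, given the past. Hence $\tf(p)$ is a martingale, starting at $e^{-D}$.

Let $Q$ be the law with density $e^D\tf(p_{\rm final})$ with respect to $P$. By the martingale property, $Q$ is generated by the regime with relative fitness
\begin{equation}\label{eq:r}
r(x)=\frac{\tf(p+(x-m)/N)}{\tf(p)}.
\end{equation}
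Drift fixes all the genes within $T$ generations with high probability, and this remains true under $Q$. The genotype that is fixed must then satisfy $f$. This change of measure is Doob's transform. It is known that conditioning drift on fixation acts like selection \cite{Zhao}, and related ideas appear in the optimal control of evolution \cite{NE}. Following $\tf$ along a martingale is also the basis of the pathwise analysis of Boolean functions \cite{EG}.

We have $\KL(Q\|P)\le D$, and there are $NT\approx N^2$ births. This suggests taking $N\approx\sqrt D/\eps$. The difficulty is that the cost might be concentrated in a few births, each requiring exponentially many newborns to choose from. An asexual population could succeed with such births too. Our central lemma excludes this, for every $f$ and every birth. Write $\eta=\Lambda^2/N^2$.

\begin{lem}\label{lem:birth}
Under the hypotheses of Theorem \ref{thm:main}, and for the pedigree of Lemma \ref{lem:pedigree}, every birth satisfies
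\[ \E_Q\big[\tf(p)^\eta\,\Var(r)\big]\le\eta D. \]
\end{lem}

This resembles a hypercontractive estimate for the small step from $p$ to $p'$. But the conclusion $\Var(r)\approx D/N^2$ is false for individual gene pools. Drift produces rare alleles, and if the last copy of a needed allele is at stake, then $\Var(r)$ is of order one. We therefore prove an inequality that holds only {\em on average over the drift}. In it, the loss from rare alleles is paid for by the outcomes in which the same gene has an intermediate frequency. We state it for two functions, which lets it pass from one gene to $n$ genes without loss (Lemma \ref{lem:two}).

Finally, $\tf(p)^\eta\ge1/2$ throughout the process with high probability. So Lemma \ref{lem:birth} lets us truncate $r$ at $\tilde O(D)$ while changing the process very little.

\section{Discussion}\label{sec:disc}

For the time a sexual population needs under the best selection, a Boolean trait is summarized by one number. Drift has an essential part in the construction. It settles, at no cost, all the choices on which the trait does not insist, and selection pays only for the remaining $D$ units of information. Several restrictions remain.

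\begin{itemize}
\item {\em Frequency dependence.} The regime \eqref{eq:r} requires the values of $\tf$, which are in general hard to compute. Some such difficulty is to be expected, since the process finds a satisfying assignment. We do not know which traits can be evolved in $\tilde O(\sqrt D/\eps)$ generations on a fixed landscape. In particular, we do not address the conjecture of \cite{LPRVW} on the landscape $W=f$.
\item {\em Strength is an average.} Our regime is occasionally severe, and it may be lethal to a newborn that has lost the last copy of a needed allele. We have not proved Theorem \ref{thm:main} with fitness confined to $[1,1+\eps]$, nor for Wright--Fisher mating.
\item {\em Free recombination.} This assumption is necessary for Theorem \ref{thm:breeder}. With a single uniformly placed crossover, two adjacent correct blocks can be joined with probability $\Omega(1/n)$. A breeder with polynomial resources can then assemble any genotype in $O(\log n)$ generations, as in gene pyramiding \cite{Ser}.
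\end{itemize}

For the unrestricted breeder, our lower bound is of order $D/\sqrt{n\log N}$, which falls short of $\sqrt D$ when $D$ is much smaller than $n$. We expect that the number of genes can be removed from it.

\paragraph{Conjecture:} {\em In the setting of Theorem \ref{thm:breeder}, with $N$ polynomial in $n$, every breeder needs $\sqrt D/(\log n)^{O(1)}$ generations to succeed with probability $1/2$.}

\appendix
\section{Outline of proof}

Appendix \ref{app:drift} constructs the pedigree. It concerns one neutral gene and does not involve $f$. Appendix \ref{app:birth} deduces Lemma \ref{lem:birth}, and Appendix \ref{app:main} completes the proof of Theorem \ref{thm:main}. Appendices \ref{app:wf} and \ref{app:breeder} prove the remaining lower bounds. We use the following standard estimate twice.

\begin{fact}\label{fact:inv}
If $Z$ is a sum of independent $[0,1]$-valued random variables and $\kappa\ge1$, then $\E[1/(\kappa+Z)]\le1/(\kappa-1+\E Z)$.
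\end{fact}
\begin{proof}
For $0<s\le1$, convexity gives $\E s^Z\le e^{-(1-s)\E Z}$, and also $s\le e^{-(1-s)}$. Now integrate $s^{\kappa-1}\E s^Z$ over $[0,1]$.
\end{proof}

\section{One gene under drift}\label{app:drift}

In this section $n$ is only a parameter. We follow one neutral gene, so $p$ is a number, and we write $q=1-p$. A generation is {\em polymorphic} if it contains both alleles.

\begin{lem}\label{lem:pedigree}
With $N,K,\Lambda,T$ as in Theorem \ref{thm:main} and $\eta=\Lambda^2/N^2$, there is a monogamous pedigree for which:
\begin{enumerate}
\item[(i)] generation $T$ is polymorphic with probability at most $\delta/n$;
\item[(ii)] at every birth the increment $\Delta=p'-p$ satisfies, with $0/0=0$,
\begin{equation}\label{eq:drift}
\max\big\{\E[\Delta^2/p],\ \E[\Delta^2/q]\big\}\le2\eta\,\E[p^2q^2].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Label each generation by the vectors of $\mathbb F_2^{\log_2N}$. For each $t$ draw an independent uniform nonzero vector $e_t$. In generation $t$, individual $j$ mates with $j+e_t$, and their offspring receive the labels $j$ and $j+e_t$. Any two individuals form a couple with probability $1/(N-1)$. For every choice of the $e_t$, the law of the genotypes is invariant under a common translation of all labels.

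Let $p_t$ be the allele frequency in generation $t$. Given the pedigree, let $\pi_t$ be the probability that generation $t$ is polymorphic, and let $v_t=\E[p_tq_t]$. Set $\pi_0=1$. The sequence $\pi_t$ is nonincreasing, and $v_1=\frac14(1-\frac1N)\ge\frac18$.

\medskip\noindent{\em Step 1: the rate of drift.}
Suppose that $B$ couples of generation $t$ carry two different alleles. Then $p_{t+1}$ has conditional mean $p_t$ and conditional variance $B/(2N^2)$, and this variance is the expected decrease of $pq$. Since $B\le N\min(p_t,q_t)\le2Np_tq_t$, every pedigree satisfies
\begin{equation}\label{eq:slow}
v_{t+1}\ge(1-1/N)v_t.
\end{equation}
Averaged over $e_t$, the mean of $B$ is $N^2p_tq_t/(N-1)$, so the variance is at least $p_tq_t/(2N)$. A polymorphic generation has $p_tq_t\ge1/(2N)$. Averaging over pedigrees, we get
\begin{equation}\label{eq:fix}
\E\pi_T\le2N\cdot\tfrac14\big(1-\tfrac1{2N}\big)^{T-1}\le Ne^{-K/2}\le\frac{\delta}{4n}.
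\end{equation}

\noindent{\em Step 2: polymorphic genes are not usually rare.}
Let $\phi(p)=-p\ln p-q\ln q$, so that $\phi''=-1/(pq)$. Each individual has two offspring, so $p_{t+1}\le2p_t$ and $q_{t+1}\le2q_t$. Hence $\phi''\le-1/(4p_tq_t)$ between $p_t$ and $p_{t+1}$. By Step 1, averaging over $e_t$ as well, the expected decrease of $\phi$ from any polymorphic generation is at least $1/(16N)$. Given generation $t$, the probability that generation $t+N$ is polymorphic is therefore at most
\[ 16\phi(p_t)\le16\min(p_t,q_t)\ln(eN)\le32\ln(eN)\,p_tq_t. \]
So, given the pedigree up to generation $t$, the expectation of $\pi_{t+N}$ is at most $32\ln(eN)v_t$.

Put $t_k=1+kN$. By Markov's inequality and \eqref{eq:fix}, with probability at least $1-\frac12-\frac14$ the pedigree satisfies both (i) and
\[ \pi_{t_{k+1}}\le64K\ln(eN)\,v_{t_k}\qquad(0\le k\le K-2). \]
Fix such a pedigree. If $t_{k+1}\le t<t_{k+2}$, then $\pi_t\le\pi_{t_{k+1}}$, and \eqref{eq:slow} gives $v_{t+1}\ge(1-1/N)^{2N}v_{t_k}\ge v_{t_k}/16$. If $t<t_1$, then \eqref{eq:slow} gives $v_{t+1}\ge1/32$. In both cases
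\begin{equation}\label{eq:poly}
\pi_t\le\Lambda v_{t+1}\qquad(0\le t<T).
\end{equation}

\noindent{\em Step 3: one birth.}
Consider a birth in generation $t+1$. Since $pq$ is a supermartingale, $\E[pq]\ge v_{t+1}$. For $t\ge1$, the product $pq$ vanishes unless generation $t$ is polymorphic. By Cauchy--Schwarz and \eqref{eq:poly},
\[ \E[p^2q^2]\ge v_{t+1}^2/\pi_t\ge\pi_t/\Lambda^2. \]
By symmetry between the alleles, it remains to show that $\E[\Delta^2/p]\le2\pi_t/N^2$.

Let $t\ge1$. Let $H$ be the indicator that the two parents differ, so that $\Delta^2=H/(4N^2)$. Condition on generation $t$, and suppose that $H=1$ and that $k\ge1$ individuals carry allele $1$. Then $Np=\frac12+Z$, where $Z$ is the total contribution of the other births. It is a sum of independent $[0,1]$-valued variables, with mean $k-\frac12\ge k/2$. By Fact \ref{fact:inv}, the conditional mean of $1/p$ is at most $2N\,\E[1/(1+Z)]\le4N/k$. Thus
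\[ \E[\Delta^2/p]\le\E[H/k]/N. \]
The sum of $H/k$ over the $N$ births is at most $2$, and it vanishes unless generation $t$ is polymorphic. By translation invariance, each birth has the same value of $\E[H/k]$. This value is therefore at most $2\pi_t/N$, as required.

For a founder, $\Delta^2=1/(4N^2)$ and $Np=\frac12+Z$ with $\E Z=(N-1)/2$. So $\E[1/p]\le8$, and $\E[\Delta^2/p]\le2/N^2$.
\end{proof}

\section{Bounding the selection at one birth}\label{app:birth}

We derive Lemma \ref{lem:birth} from the following inequality. The use of two functions to carry an induction on $n$ is familiar from proofs of hypercontractivity \cite[Chapters 9--10]{OD}.

\begin{lem}\label{lem:two}
Let $0<\eta<1$ and $b=1-\eta$. Let $(p_i,p_i')$, $1\le i\le n$, be independent pairs in $[0,1]^2$. Suppose that each satisfies $\E p_i=\frac12$, $\E[p_i'\mid p_i]=p_i$ and \eqref{eq:drift}. Then for all functions $g\ge0$ and $h>0$ on $\{0,1\}^n$,
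\[ \E\big[\tilde g(p')^2\,\tilde h(p)^{-b}\big]\le\E_{y\sim U}\big[g(y)^2h(y)^{-b}\big]. \]
\end{lem}

\begin{proof}
First let $n=1$, and put $d=g(1)-g(0)$. By scaling and symmetry we may assume $h(0)\le h(1)=1$. Then $p\le\tilde h(p)\le1$, so $\tilde h(p)^{-b}\le1/p$. Since $\tilde g(p')=\tilde g(p)+d\Delta$ and $\E[\Delta\mid p]=0$,
\begin{equation}\label{eq:loss}
\E\big[\tilde g(p')^2\tilde h(p)^{-b}\big]\le\E\big[\tilde g(p)^2\tilde h(p)^{-b}\big]+d^2\,\E[\Delta^2/p].
\end{equation}

Now fix $p$, and write $\langle\cdot\rangle$ for the mean over a bit that equals $1$ with probability $p$. Let $s=2/(1+b)$, so that $(s-1)/s=\eta/2$. H\"older's inequality, applied to $g^s=(g^2h^{-b})^{s/2}h^{bs/2}$, gives
\[ \langle g^2h^{-b}\rangle\ge\langle g^s\rangle^{2/s}\langle h\rangle^{-b}. \]
Suppose $\langle g\rangle>0$ and let $\psi=g/\langle g\rangle$. The inequalities of Jensen and Pinsker give
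\[ \ln\langle\psi^s\rangle\ge(s-1)\langle\psi\ln\psi\rangle\ge\tfrac{s-1}2\langle|\psi-1|\rangle^2. \]
Hence
\[ \langle g^s\rangle^{2/s}-\langle g\rangle^2\ge\tfrac\eta2\big\langle|g-\langle g\rangle|\big\rangle^2=2\eta\,p^2q^2d^2, \]
which also holds trivially if $\langle g\rangle=0$. Since $\langle h\rangle^{-b}\ge1$, we conclude that
\[ \tilde g(p)^2\tilde h(p)^{-b}+2\eta\,p^2q^2d^2\le\langle g^2h^{-b}\rangle. \]
Take expectations over $p$. The right side becomes the uniform mean of $g^2h^{-b}$, because $\E p=\frac12$. By \eqref{eq:drift}, the left side becomes at least the right side of \eqref{eq:loss}. This proves the case $n=1$.

For general $n$, condition on all pairs except the $i$th, and apply the case $n=1$ to the resulting functions of coordinate $i$. This shows that replacing $(p_i,p_i')$ by $(y_i,y_i)$, with $y_i$ an independent fair bit, does not decrease the expectation. Do this for $i=1,\dots,n$ in turn.
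\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:birth}]
The hypothesis on $N$ gives $\eta<1$. Under $P$ the genes are independent, and each satisfies \eqref{eq:drift}. Apply Lemma \ref{lem:two} with $g=f$ and $h=f+\tau$, and let $\tau$ decrease to $0$. We obtain
\[ \E_P\big[\tf(p')^2\,\tf(p)^{\eta-1};\ \tf(p)>0\big]\le e^{-D}. \]
Given the past, the mean of $\tf(p')^2$ is $\tf(p)^2(1+\Var(r))$. The law of the past under $Q$ has density $e^D\tf(p)$ with respect to $P$. So the last display says that
\[ \E_Q\big[\tf(p)^\eta(1+\Var(r))\big]\le1. \]
The same density shows that $\E_Q[1/\tf(p)]\le e^D$. By Jensen's inequality, $\E_Q[\tf(p)^\eta]\ge e^{-\eta D}\ge1-\eta D$. Subtracting proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{app:main}

Use the pedigree of Lemma \ref{lem:pedigree}. We first examine $Q$, and then truncate it.

\paragraph{The conditioned process.} The genes are independent under $P$. So the history of gene $i$ has, under $Q$, the density $e^D\tf(\frac12,\dots,p_{{\rm final},i},\dots,\frac12)$ with respect to its neutral law. This is a nonnegative affine function of $p_{{\rm final},i}\in[0,1]$ that equals $1$ at $\frac12$, so it is at most $2$. By Lemma \ref{lem:pedigree}(i), with $Q$-probability at least $1-2\delta$ no gene is polymorphic in generation $T$. In that case all individuals have the genotype $p_{\rm final}$. It satisfies $f$, because $\tf(p_{\rm final})>0$ with $Q$-probability one.

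Call a history {\em good} if $\tf(p)\ge\delta e^{-D}$ at its end. Stopping at the first history that is not good, where the density of $Q$ is less than $\delta$, shows that
\begin{equation}\label{eq:good}
Q[\text{some history is not good}]\le\delta.
\end{equation}
The hypothesis on $N$ says that $\eta(D+\ln(1/\delta))\le\eps^2/4$. So $\tf(p)^\eta\ge1/2$ after a good history. Writing $V=\Var(r)$, Lemma \ref{lem:birth} gives, for every birth,
\begin{equation}\label{eq:V}
\E_Q[V\cdot\one_{\rm good}]\le2\eta D\le\eps^2/2.
\end{equation}

\paragraph{The regime.} Let $M=4\eps^2NT/\delta$, which is at least $2$. Before a birth, let $\beta=\E[r\one_{r>M}]$, the mean being over the neutral law of that birth. Since $r\le4(r-1)^2/M$ when $r>M$, we have $\beta\le4V/M$. The regime starts out {\em active}, and while active it proceeds as follows.
\begin{itemize}
\item If the history is not good, or if $\beta>1/2$, it quits.
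\item Otherwise it quits with probability $\beta$, and with probability $1-\beta$ it uses the relative fitness $w=r\one_{r\le M}/(1-\beta)$.
\end{itemize}
After quitting it uses $w=1$ forever. This regime is $2M$-bounded, as required.

At each birth, the probability of remaining active and producing $x$ is at most $r(x)$ times the neutral probability of $x$. By induction we obtain the following domination: {\em the probability of producing any given history while remaining active is at most its $Q$-probability.}

\paragraph{Strength.} When the regime is active at a good history with $\beta\le1/2$, the expected variance that it uses is
\begin{align*}
(1-\beta)\Var(w)&=\frac{\E[r^2\one_{r\le M}]-(1-\beta)^2}{1-\beta}\\
&\le\frac{1+V-M\beta-(1-\beta)^2}{1-\beta}\le2V.
\end{align*}
In all other cases it uses no selection. By domination and \eqref{eq:V}, $\E[\Var(w)]\le\eps^2$ at every birth.

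\paragraph{Success.} At a good history the regime quits with probability at most $2\beta\le8V/M$. By domination, \eqref{eq:good} and \eqref{eq:V}, the probability that it ever quits is at most
\[ \delta+NT\cdot\frac8M\cdot\frac{\eps^2}2=2\delta. \]
By domination once more, the probability that it stays active and yet fails to fix a satisfying assignment is at most $2\delta$. This proves Theorem \ref{thm:main}. \qed

\section{Wright--Fisher populations}\label{app:wf}

We prove Theorem \ref{thm:limit}(b). The pedigree is now random and influenced by selection, and we need to control the numbers $R_j$ of Section \ref{sec:limit}.

\begin{lem}\label{lem:wf}
Under the hypotheses of Theorem \ref{thm:limit}(b), $\E[\frac1N\sum_jR_j]\le8N^{8\eps}T$.
\end{lem}
\begin{proof}
Put $\gamma=1+\eps$. Given the past, the law of the pair of parents of a birth is at most $\gamma$ times the uniform law. Fix a generation $t$. For individual $j$ of generation $t+k$, let $Z^k_j\in\mathbb R^N$ list its expected neutral contributions from the members of generation $t$, computed from the pedigree. Thus the $Z^0_j$ are the standard basis vectors, and $Z_j^{k+1}$ is the mean of the vectors of the two parents. Let $\bar Z^k$ be the average over $j$, and put
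\[ m_k=\E|\bar Z^k|^2,\qquad s_k=\E\Big[\frac1N\sum_j|Z^k_j-\bar Z^k|^2\Big]. \]
We have $\frac1N\sum_jR_j=N\sum_t\sum_u(C^t_u/N)^2$, and $(C^t_u/N)_u$ is the vector $\bar Z^{T-t}$. So it is enough to show that $m_k\le8N^{8\eps}/N$ for all $k$.

Averaging two uniformly chosen parents halves the mean squared distance from $\bar Z^k$. Hence $s_{k+1}\le\gamma s_k/2$, and so $s_k\le(\gamma/2)^k$. All vectors are nonnegative. Conditioning on the births in order therefore gives
\[ \E\langle Z^{k+1}_j,Z^{k+1}_l\rangle\le\gamma^2m_k\quad(j\ne l),\qquad\E|Z_j^{k+1}|^2\le\gamma(m_k+s_k/2). \]
It follows that $m_{k+1}\le\gamma^2m_k+(\gamma/2)^{k+1}/N$. Since $m_0=1/N$, we get $m_k\le2\gamma^{2k}/N$.

Let $k_0=\lceil4\ln N\rceil$. As $\eps\le1/5$, we have $m_k\le3N^{8\eps}/N$ for $k\le k_0$, and $s_{k_0}\le N^{-2}$. For $k>k_0$, the vector $\bar Z^k$ is a convex combination of the $Z^{k_0}_j$. Hence $m_k\le2m_{k_0}+2Ns_{k_0}\le8N^{8\eps}/N$.
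\end{proof}

Condition on the regime's coins; the bounds below hold for each outcome. The argument for \eqref{eq:cost} shows that the joint law of pedigree and genotypes has relative entropy at most $NT\eps^2/4$ with respect to the neutral joint law. By the chain rule, the same bound holds for the expected relative entropy of the genotypes given the pedigree. Let $I_j$ be the relative entropy, with respect to $U$, of individual $j$ of generation $T$ given the pedigree. Lemma \ref{lem:info} gives $\E[\frac1N\sum_jI_j/R_j]\le\eps^2T/2$. By Cauchy--Schwarz and Lemma \ref{lem:wf},
\[ \E\Big[\frac1N\sum_j\sqrt{I_j}\Big]\le\sqrt{8N^{8\eps}T\cdot\eps^2T/2}=2N^{4\eps}\eps T. \]
By \eqref{eq:dp}, the conditional probability that individual $j$ satisfies $f$ is at most $\sqrt{(I_j+\ln2)/D}\le(\sqrt{I_j}+1)/\sqrt D$. Averaging completes the proof. \qed

\section{Arbitrary breeders}\label{app:breeder}

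We prove Theorem \ref{thm:breeder}. We may assume $D>90\sqrt{n\ln N}$, since otherwise the bound is trivial. In particular $\ln N<n$. Put
\[ \lambda=\frac D{2n},\qquad k=\big\lceil\sqrt{n/\ln N}\,\big\rceil, \]
so that $k\lambda\ge4$. For $p\in[0,1]^n$ let $p^\circ_i=(1-\lambda)p_i+\lambda/2$, and let $G(p)=\tf(p^\circ)$. The function $G$ is multilinear and equals $e^{-D}$ at the center of the cube. If $f(x)=1$, then $G(x)\ge(1-\lambda/2)^n\ge e^{-D/2}$.

We follow the maximum of $G$ over the convex hull of the population. The next lemma, proved by Maurey's sampling method \cite{Pis}, reduces the hull to a small set.

\begin{lem}\label{lem:sparse}
Let $p$ be a convex combination of some genotypes, with $G(p)\ge e^{-D}$. Then there is an average $\hat p$ of $k$ of these genotypes, with repetition allowed, such that $G(\hat p)\ge e^{-38n/k}G(p)$.
\end{lem}
\begin{proof}
Draw the $k$ genotypes independently according to the weights of the combination. Let $\nu$ be the product distribution with means $p^\circ$, conditioned on $f=1$. For a gene $i$ and an allele $c$, let $\nu_{ic}$, $a_{ic}$ and $\hat a_{ic}$ be the probabilities of that allele under $\nu$, $p^\circ$ and $\hat p^\circ$. Then $G(\hat p)/G(p)=\E_{y\sim\nu}\prod_i\hat a_{iy_i}/a_{iy_i}$. By Jensen's inequality,
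\[ \ln\frac{G(p)}{G(\hat p)}\le\sum_{i,c}\nu_{ic}\ln\frac{a_{ic}}{\hat a_{ic}}\le\sum_{i,c}\nu_{ic}\Big(\frac{a_{ic}}{\hat a_{ic}}-1\Big). \]
The variable $k\hat a_{ic}$ has mean $ka_{ic}$, and it equals $k\lambda/2\ge2$ plus a sum of independent $[0,1]$-valued variables. By Fact \ref{fact:inv},
\[ \E\frac{a_{ic}}{\hat a_{ic}}-1\le\frac1{ka_{ic}-1}\le\frac2{ka_{ic}}. \]
It now suffices to show that $\sum_{i,c}\nu_{ic}/a_{ic}\le19n$.

Relative entropy with respect to a product distribution is superadditive, so
\[ \sum_{i,c}\Big(\nu_{ic}\ln\frac{\nu_{ic}}{a_{ic}}-\nu_{ic}+a_{ic}\Big)\le\ln\frac1{G(p)}\le D. \]
Every summand is nonnegative, and it is at least $\nu_{ic}$ when $\nu_{ic}>e^2a_{ic}$. The values $\nu_{ic}$ of this kind therefore add up to at most $D$. Since $a_{ic}\ge\lambda/2$, we obtain $\sum_{i,c}\nu_{ic}/a_{ic}\le2e^2n+2D/\lambda\le19n$.
\end{proof}

Let $Y_t$ be the larger of $e^{-D}$ and the maximum of $G$ on the convex hull of generation $t$. Set $Y_0=e^{-D}$. Condition on generation $t\ge1$, and think of the recombination coins for the $N$ births of generation $t+1$ as tossed in advance. Whatever the breeder does, each offspring is determined by these coins and a triple (birth, first parent, second parent). So every average of $k$ offspring is described by one of at most $N^{3k}$ lists of triples.

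For a fixed list, the resulting average has independent coordinates, and its mean lies in the hull of generation $t$. By multilinearity, its expected $G$-value is at most $Y_t$. For $t=0$ the same is true of every average of $k$ founders. Bounding the maximum over lists by the sum, and using Lemma \ref{lem:sparse},
\[ \E Y_{t+1}\le e^{-D}+e^{38n/k}N^{3k}\,\E Y_t\le e^{45\sqrt{n\ln N}}\,\E Y_t. \]
Thus $\E Y_T\le\exp(-D+45T\sqrt{n\ln N})$.

A breeder can preserve an individual by using it as both parents. We may therefore assume that a satisfying genotype, once obtained, is still present in generation $T$. Then $Y_T\ge e^{-D/2}$, and Markov's inequality completes the proof. \qed

\end{document}
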